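# A limit law for disk heating by two steady spiral waves

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a cold stellar disk with a flat rotation curve, perturbed by two steady logarithmic spirals of amplitudes $\epsilon_a$ and $\epsilon_b$. The corotation resonance of the first lies near a Lindblad resonance of the second. In simulations by Minchev & Quillen, such a pair gave a radial dispersion up to 3.5 times the quadrature sum of the separate dispersions. We derive the dispersion from the full equations of motion in the weak-wave limit $\epsilon_a^{3/2}\lesssim\epsilon_b\ll\epsilon_a^{3/4}$, for times of order $\epsilon_b^{-2/3}$. We prove that:

1. the variance can exceed the sum of the separate variances by an unbounded factor, of order $\epsilon_a^{1/2}\epsilon_b^{-2/3}$;
2. its growth, saturation and radial profile obey explicit formulae with no fitted constants;
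3. heating covers the whole corotation zone, even when the Lindblad resonance lies outside it;
4. trapping at corotation can lock stars into the Lindblad resonance, which raises their peak radial speed by a factor of up to 5.6 for a 4-armed wave.

In this limit the stochastic layer carries a vanishing fraction of the heat.

## 1. Introduction

Old stars near the Sun have larger random velocities than young ones (Wielen 1977). The usual explanations rely on a fluctuating field, supplied by gas clouds (Spitzer & Schwarzschild 1953) or by transient spirals (Barbanis & Woltjer 1967; Carlberg & Sellwood 1985; Binney & Lacey 1988). A weak steady wave heats only at its Lindblad resonances (Lynden-Bell & Kalnajs 1972). At corotation it moves stars radially and leaves them cold (Sellwood & Binney 2002).

Two steady patterns behave differently. Quillen (2003) found chaos where the resonances of a bar and a spiral overlap. Minchev & Quillen (2005, hereafter MQ) integrated initially circular orbits under two spirals. They found that the variance of the radial velocity exceeded the sum of the separate variances, kept growing after the amplitudes were fixed, and was raised over a wider range of radii. The effect was strongest when corotation of one wave lay near a Lindblad resonance of the other, and they attributed it to stochastic motion.

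Later studies of resonance overlap in disks have been mainly numerical (Minchev & Famaey 2010; Daniel et al. 2019; Hamilton, Modak & Tremaine 2024). The kinetic theory of Hamilton, Modak & Winter-Granic (2026) treats statistically independent kicks and sets aside perturbations that stay coherent for several Gyr. We know of no formula for the heating that MQ measured.

The closest analytic work is in celestial mechanics. El Moutamid, Sicardy & Renner (2014) reduced a satellite's corotation and Lindblad resonances to a pendulum coupled to an oscillator, and studied individual orbits. Our reduced equations are a galactic counterpart of theirs. We also borrow the standard model of a first-order resonance (Henrard & Lemaitre 1983), the idea of secondary resonances with a libration (e.g., Tittemore & Wisdom 1989), and the Melnikov–Arnold integral (Chirikov 1979). Tagger et al. (1987) and Sygnet et al. (1988) argued that coincident resonances enhance the coupling of waves.

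In this paper we obtain the dispersion of the whole stellar population, with control of the neglected terms and of the stars near the separatrix. The model is set up in §2, and single waves are treated in §3. The two-wave results are stated in §4 and proved in §5. Their scope is discussed in §6.

## 2. Model

### 2.1 Notation and units

The circular speed, the corotation radius of the primary wave $a$, and its pattern speed all equal 1. With radial velocity $u$ and angular momentum $L$, the Hamiltonian is that of MQ:

$$
\begin{aligned}
H={}&\frac{u^2}{2}+\frac{L^2}{2R^2}+\ln R+\epsilon_a\cos[\alpha_a\ln R-M(\phi-t)]\\
&+\epsilon_b\cos[\alpha_b\ln R-m(\phi-\Omega_bt)+\phi_b].
\end{aligned}\tag{1}
$$

The arm numbers $M$ and $|m|$ and the winding parameters $\alpha_a,\alpha_b$ are arbitrary. Since the cosine is even, we may take $m>0$ for an outer Lindblad resonance (OLR) and $m<0$ for an inner one (ILR). We define

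$$
\rho=\frac{m+\sqrt2}{M},\quad f=\frac{(\alpha_b^2+2m^2)^{1/2}}{2^{7/4}M},\quad q_0=\frac{\alpha_a^2+2M^2}{2^{3/2}M},\quad A_0=\frac1{6M}.
$$

Note that $\rho$ is irrational.

### 2.2 Resonances and the weak-wave limit

Put

$$
\eta=\epsilon_a^{1/2},\qquad\delta=\epsilon_b^{1/3},\qquad\gamma=\delta^2/\eta .
$$

All limits below are taken with

$$
\gamma\to0,\qquad\eta/\delta\to\beta\in[0,\infty).\tag{2}
$$

Then $\delta$ and $\eta$ are $O(\gamma)$, and $\epsilon_a=O(\delta^2)$. Any fixed amplitude ratio satisfies (2) with $\beta=0$. The case $\epsilon_b\propto\epsilon_a^{3/2}$ has $\beta>0$.

The libration frequency at corotation is $M\eta$. We measure the offset $\mu$ between the two resonances in this unit:

$$
\nu\equiv m(\Omega_b-1)=\sqrt2-M\eta\mu .
$$

We use two rescaled times, $s=M\eta t$ and $\tau=\gamma s=M\epsilon_b^{2/3}t$. A prime denotes $d/ds$.

### 2.3 Initial conditions and the measured dispersion

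Stars start on circular orbits, uniformly distributed in $R$ and $\phi$ in a small fixed neighborhood of $R=1$. The amplitudes rise linearly until a fixed time $t_1$ and are constant afterwards. A superscript 0 denotes a value at $t_1$.

We describe the observed annulus by a weight $W(x)\ge0$, where $x=(R-1)/\delta$. The weight is Lipschitz, has compact support, and satisfies $\int W\,dx=1$. An overbar denotes the average over a fixed window $\tau_1<\tau<\tau_2$, which may be arbitrarily short.

We define $\sigma_R^2$ as the variance of $u$, weighted by $W$ and pooled over stars and over this window. The subscripts $a$, $b$ and $ab$ indicate which waves are present. Constants $c,C>0$ may depend on the fixed parameters but not on the amplitudes.

### 2.4 Equations of motion near the resonances

**Lemma 1.** *Every star that enters the annulus before $\tau_2$ has $L-1=O(\delta)$ throughout. Such stars are described by variables $\psi$, $p=O(\delta/\eta)$ and a complex $\zeta=O(1)$, with*

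$$
x=-\frac\eta\delta\,p+2^{1/4}\,\mathrm{Re}(\zeta e^{-i\chi})+O(\delta),\qquad
\frac u\delta=2^{3/4}\,\mathrm{Im}(\zeta e^{-i\chi})+O(\delta),\tag{3}
$$

*where $\chi=\nu t+\sqrt2\,\psi/M+\mathrm{const}$. These variables obey*

$$
(\psi,p)'=X+(0,\ \gamma^2M\,\partial_\psi U)+O(\gamma^2\delta),\tag{4}
$$

$$
\zeta'=-i\left[\mu+\gamma A_0|\zeta|^2+\gamma(\eta/\delta)^2q(\psi)\right]\zeta-i\gamma fe^{i\rho\psi}+O(\gamma\delta),\tag{5}
$$

$$
E=E^0+\gamma M\mu|\zeta|^2+O(\gamma^2).\tag{6}
$$

*Here $X=(\partial_pE,-\partial_\psi E)$ and*

$$
E=-\frac{\eta p+\ln(1-\eta p)}{\eta^2}-\cos[\psi-\alpha_a\ln(1-\eta p)]-\eta^2B(\psi,1-\eta p),
$$

$$
U=\tfrac12A_0|\zeta|^4+(\eta/\delta)^2q(\psi)|\zeta|^2+2f\,\mathrm{Re}(\zeta e^{-i\rho\psi}).
$$

*The function $B$ is analytic and $2\pi$-periodic in $\psi$, and $q=-q_0\cos\psi+q_1\sin\psi$ for a real constant $q_1$. Initially $\zeta^0=O(\delta)$, and $(\psi^0,p^0)$ is uniformly distributed up to a factor $1+o(1)$.*

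*Proof.* **Coordinates.** Let $(\theta,L)$ and $(\theta_R,J)$ be angle-action variables of the axisymmetric problem, with $\theta$ measured in the frame of the primary. Put $z=\sqrt J\,e^{-i\theta_R}$, so that $\dot z=-i\,\partial H/\partial z^*$. Up to $O(|z|^2)$, epicycle theory gives

$$
R=L+2^{1/4}L^{1/2}\,\mathrm{Re}\,z,\qquad u=\phi-t-\theta=2^{3/4}L^{-1/2}\,\mathrm{Im}\,z.\tag{7}
$$

At $L=R=1$, the second, third and fourth derivatives of the effective potential are $2$, $-10$ and $54$. The standard anharmonic correction to the energy is therefore $[54/(16\cdot2)-5\cdot100/(48\cdot4)]J^2=-\frac{11}{12}J^2$. By scale invariance, the unperturbed energy is

$$
h=\tfrac12+\ln L+\sqrt2\,J/L-\tfrac{11}{12}(J/L)^2+O(J^3).\tag{8}
$$

**Fast terms.** Assume for now that $z=O(\delta)$. Expand the primary to second order in $(z,z^*)$ and the secondary to first order.

The terms $z,z^*,z^2,z^{*2}$ of the primary oscillate at frequencies near $\pm\sqrt2$ or $\pm2\sqrt2$. So do the zeroth-order term and the nonresonant linear term of the secondary. We remove them by one Lie transformation, whose generator is obtained by dividing each term by its exact unperturbed frequency. The variables change by $O(\delta^2)$.

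The Hamiltonian becomes $K+H_{\rm res}+\mathcal R$, with

$$
K=h-L+\epsilon_a\,\mathrm{Re}\left[L^{i\alpha_a}(1+C_aJ/L)e^{-iM\theta}\right]+\epsilon_a^2B(M\theta,L).
$$

The term $B$ is the second-order contribution of the primary at $z=0$. By (7), the mean square of $\alpha_a\ln(R/L)-M(\phi-t-\theta)$ is $(\alpha_a^2+2M^2)J/(\sqrt2L)$ to leading order. Hence $\mathrm{Re}\,C_a=-Mq_0$.

The resonant term is linear in $z$ and smooth in $L$. At $L=1$ it is

$$
H_{\rm res}=\epsilon_b\,\mathrm{Re}\left[2^{-3/4}(i\alpha_b-\sqrt2m)\,z\,e^{i(\nu t-m\theta+\phi_b)}\right].
$$

The remainder consists of smooth terms of orders $\epsilon_az^3$, $\epsilon_bz^2$, $\epsilon_a^2z$, $\epsilon_a\epsilon_b$, $\epsilon_b^2$ and $\epsilon_a^3$. Thus

$$
\partial_\theta\mathcal R=O(\delta^5),\qquad\partial_L\mathcal R,\ \partial_z\mathcal R=O(\delta^4).\tag{9}
$$

**Confinement.** We have $d|z|/dt\le C\delta^3+O(\delta^4)$, with $C$ independent of the assumed bound on $z/\delta$. This justifies $z=O(\delta)$ for $t=O(\delta^{-2})$. Also $\dot K=O(\delta^4)$, so $\ln L-L$ changes by $O(\delta^2)$. This proves the first assertion of the lemma.

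**Resonant variables.** Make the canonical change

$$
\Lambda=L+\sqrt2J,\qquad\theta_R\to\theta_R-\nu t-\sqrt2\,\theta-\mathrm{const}.
$$

By (8),

$$
h-L-\nu J=\tfrac12+\ln\Lambda-\Lambda+M\eta\mu J+\frac{J^2}{12\Lambda^2}+O(J^3).
$$

Set $\Lambda=1$ in the terms of orders $J^2$, $\epsilon_aJ$ and $\epsilon_bz$. The resulting errors, and the terms of higher order, satisfy (9). Replacing $L^{i\alpha_a}$ by $\Lambda^{i\alpha_a}$ changes only $\mathrm{Im}\,C_a$ at this order.

The substitution $\psi=M\theta$, $\Lambda=1-\eta p$, $z=\delta\zeta e^{-i\chi}$ now gives (3)–(5).

Without their error terms, (4) and (5) conserve $E-\gamma M\mu|\zeta|^2-\gamma^2MU$. The errors change this quantity at a rate $O[\gamma^2\delta(1+|p|)]=O(\gamma^3)$. Integrating over $s=O(1/\gamma)$ gives (6).

**Initial data.** Up to time $t_1$, the flow differs from the axisymmetric flow by $O(\delta^2)$, together with its first derivatives. On circular orbits the axisymmetric flow is an area-preserving shear of $(\theta,L)$. This gives the last statement. ∎

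For bounded $p$, the function $E$ tends to the pendulum energy $p^2/2-\cos\psi$. The corotation zone is $|p|\le2$, that is, $|x|\le2\beta$.

The proof also applies to each wave alone, with $\eta$ and $\delta$ kept as units. Without the secondary, $f=0$. Without the primary, $q=0$ and only the first term of $E$ remains.

### 2.5 From orbits to the dispersion

For a level curve of the limiting $E$ and a number $j\ge0$, define

$$
Q_l(E,j)=\left\langle(2^{3/4}\sqrt j\,\sin\chi)^l\;W(-\beta p+2^{1/4}\sqrt j\,\cos\chi)\right\rangle,\qquad l=0,2.\tag{10}
$$

The brackets denote the average over $\chi$ and over time on that curve. We use three consequences of Lemma 1.

**(i)** Suppose that a star's $E$ tends to a noncritical value and that $|\zeta|^2\to j(\tau)$ uniformly. The phase $\chi$ turns much faster than the pendulum, which moves much faster than $j$ changes. Averaging (3) over these two motions in turn gives $\overline W\to\overline{Q_0}$ and $\overline{Wu^2}/\delta^2\to\overline{Q_2}$. For every star, $u^2/\delta^2\le C(|\zeta|^2+\delta^2)$. The integral of the last term over $d\psi^0dp^0$ is $O(\gamma\delta)$.

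**(ii)** The product $uW$ is $\delta$ times the time derivative of a bounded function. The pooled mean of $u$ is therefore $O(\delta^3)$ and can be dropped.

**(iii)** If $\zeta\to0$ for almost all stars, and uniformly at large $|p|$, then

$$
\frac\eta\delta\int\overline W\,d\psi^0dp^0\to2\pi.\tag{11}
$$

For $\beta>0$ this follows from (i), dominated convergence and the invariance of area. For $\beta=0$, stars with bounded $p$ contribute nothing, and the others have $x=-(\eta/\delta)p^0+o(1)$.

## 3. One spiral pattern

The heated stars will all obey the standard resonance equation

$$
\frac{d\xi}{d\tau}=-i(\Delta+A|\xi|^2)\xi-iF,\qquad\xi(0)=0,\tag{12}
$$

with real $\Delta$ and $A\neq0$. We write $\mathcal J(\tau;\Delta,A,F)=|\xi|^2$.

**Lemma 2.** *The solution of (12) satisfies*

$$
|\xi|\le\min\left\{|F|\tau,\ 6|F/\Delta|,\ |16F/A|^{1/3}\right\}.
$$

*The last bound is the supremum over $\Delta$ and $\tau$. The function $\mathcal J$ is periodic in $\tau$ for all but one $\Delta$.*

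*Proof.* The first bound is immediate. Put $r=|\xi|$ and $P(r)=\Delta r+Ar^3/2$. The quantity $rP(r)+2\,\mathrm{Re}(F^*\xi)$ is conserved and equals zero, so

$$
(dr/d\tau)^2=|F|^2-P(r)^2/4.
$$

Hence $|P|\le2|F|$ on $[0,r]$. The other two bounds follow from

$$
8P(r/2)-P(r)=3\Delta r,\qquad P(r)-2P(r/2)=\tfrac38Ar^3.
$$

The radius $r$ oscillates between 0 and the first root of $|P|=2|F|$. This root is simple unless $\Delta=-\frac32Ar_0^2$, where $r_0=|2F/A|^{1/3}$. As $\Delta$ approaches this value from the side of zero, the root tends to $2r_0$. ∎

**Lemma 3.** *Suppose that $G(\psi,p)$ satisfies $XG+i\mu G=e^{i\rho\psi}$ near a piece of a stellar orbit. Along that piece, $|\zeta|$ changes by at most*

$$
C(\gamma\sup|G|+\gamma^2\sup|\nabla G|+\delta).
$$

*Proof.* By (4) and (5), the quantity $\xi=\zeta+i\gamma fG$ obeys

$$
\xi'=-i\,(\text{real})\,\xi+O(\gamma^2|G|+\gamma^3|\nabla G|+\gamma\delta).
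$$

The piece lasts for $s=O(1/\gamma)$ at most. ∎

**Theorem 1.** *Let $\mu$ converge, and put $A_b=A_0-M\rho^2$. Then*

$$
\sigma_{R,a}^2=O(\epsilon_b^{4/3}),\qquad\sigma_{R,b}^2=\epsilon_b\,[\overline{S_b}+o(1)],
$$

$$
S_b=\frac1{|\rho|}\int_{-\infty}^\infty Q_2\big(\cdot\,,\mathcal J(\tau;\Delta,A_b,f)\big)\,d\Delta,\tag{13}
$$

*where $Q_2$ is evaluated on the line $p=-\mu/\rho$.*

*Call the annulus **out of reach** if its distance in $x$ from the Lindblad resonance, $x=\beta\mu/\rho$, exceeds $2^{1/4}|16f/A_b|^{1/3}$. In that case $\sigma_{R,b}^2=O(\epsilon_b^{4/3})$.*

*Proof.* For the primary alone, (5) gives $\zeta=O(\delta)$, so $u=O(\delta^2)$.

For the secondary alone, $X=(v,0)$ with $v=p/(1-\eta p)$. Equations (4) and (5) give

$$
p=p^0-\gamma M\rho|\zeta|^2+O(\gamma\delta).
$$

Put $\Delta=[\mu+\rho v(p^0)]/\gamma$. For bounded $\Delta$, the variable $\xi=\zeta e^{-i\rho\psi}$ obeys (12) up to $o(1)$, with $A=A_b$ and $F=f$. For large $|\Delta|$, Lemma 3 with $G=-ie^{i\rho\psi}/(\mu+\rho v)$ gives

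$$
|\zeta|\le C(1/|\Delta|+\delta).\tag{14}
$$

Near the resonance the area element is $2\pi\gamma\,d\Delta/|\rho|$, and (14) controls the tails. Equation (13) now follows from §2.5, since $\delta^2\gamma\,\eta/\delta=\epsilon_b$.

Lemma 2 and (14) also show that $|\zeta|\le|16f/A_b|^{1/3}+o(1)$ for every star. By (3), a star in an annulus that is out of reach therefore has $|\Delta|\ge c/\delta$. Equation (14) then gives $u=O(\delta^2)$. ∎

## 4. Two spiral patterns

### 4.1 Heating as a function of the pattern speeds

The pendulum has librating orbits, with winding number $k=0$, and circulating orbits, with $k=\pm1$. Let $T(E)$ be the period. Write $\omega=2\pi/T$ and $T_E=dT/dE$.

We call an orbit a **sideband** if

$$
\mu+N\omega=0\quad\text{for some }N\in\mathbb Z+\rho k.\tag{15}
$$

To each sideband we attach a forcing coefficient and a nonlinear coefficient,

$$
F=\frac1T\int_0^Te^{i[\rho\psi(s)+\mu s]}\,ds,\qquad A=A_0+M\mu^2\,\frac{T_E}{T}.\tag{16}
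$$

We say that the annulus **meets the corotation zone** if $W(x_0)>0$ for some $|x_0|\le2\beta$.

**Theorem 2 (offset resonances).** *Fix any non-integer $\mu$. Then*

$$
\sigma_{R,ab}^2=\epsilon_b\,[\overline S+o(1)],
$$

$$
S(\tau)=\frac1{2\pi}\sum_{\rm sidebands}\frac{T^2}{|\mu T_E|}\int_{-\infty}^\infty Q_2\big(E,\mathcal J(\tau;\Delta,A,fF)\big)\,d\Delta.\tag{17}
$$

*If the annulus meets the corotation zone, then $\overline S>0$. In the limit, stars that start within $w_*$ of the separatrix energy contribute at most $Cw_*^{1/3}$ to $\sigma_{R,ab}^2/\epsilon_b$.*

**Theorem 3 (coincident resonances).** *Let $\mu=\gamma D$ with $D$ fixed. On librating orbits put*

$$
j(E,\tau)=\mathcal J\big(\tau;\ D-\beta^2q_0\langle\cos\psi\rangle,\ A_0,\ f\langle\cos\rho\psi\rangle\big).\tag{18}
$$

*Then*

$$
\sigma_{R,ab}^2=\epsilon_a^{1/2}\epsilon_b^{1/3}\,[S_0+o(1)],
$$

$$
S_0=\frac{\int_{-1}^1\overline{Q_2(E,j)}\;T\,dE}{2\pi+\beta\int_{-1}^1\left[\overline{Q_0(E,j)}-Q_0(E,0)\right]T\,dE}.\tag{19}
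$$

*If the annulus meets the corotation zone, then $S_0>0$.*

Comparison with Theorem 1 gives the excess over the separate waves.

**Corollary 1.** *Let $\mathcal E=\sigma_{R,ab}^2/(\sigma_{R,a}^2+\sigma_{R,b}^2)$.*

*(a) For coincident resonances and $W(0)>0$,*

$$
\mathcal E=\epsilon_a^{1/2}\epsilon_b^{-2/3}\,\left[S_0/\overline{S_b}+o(1)\right]\to\infty.
$$

*(b) For offset resonances, suppose that the annulus meets the corotation zone but is out of reach of the secondary alone. Then $\mathcal E\ge c\,\epsilon_a^{1/2}\epsilon_b^{-2/3}\to\infty$.*

Case (b) requires $\beta>0$. It then covers every sufficiently large non-integer $|\mu|$. For $\beta>0$ the factor $\epsilon_a^{1/2}\epsilon_b^{-2/3}$ is of order $\epsilon_a^{-1/2}$. At a fixed amplitude ratio it is of order $\epsilon_a^{-1/6}$.

### 4.2 Time evolution and peak velocities

**Corollary 2.** *(a) For offset resonances, the limiting variance grows linearly at first:*

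$$
\lim_{\tau\to0}\frac{S(\tau)}\tau=\sqrt2\,f^2\sum_{\rm sidebands}\frac{T^2|F|^2}{|\mu T_E|}\,\langle W(-\beta p)\rangle .
$$

*(b) It then saturates: the mean of $S$ over $[0,\tau]$ has a finite limit as $\tau\to\infty$. This limit and the rate in (a) are positive if the annulus meets the corotation zone.*

*(c) For coincident resonances and suitable $D$ and $\tau_2$, a positive fraction of the trapped stars reach radial speeds arbitrarily close to*

$$
\left[6(m+\sqrt2)^2-1\right]^{1/3}
$$

*times the supremum attainable with the secondary alone. For a 4-armed secondary this factor is 5.6 at the OLR and 3.4 at the ILR.*

*Proof.* We show in §5.1 that the weights $T^2/|T_E|$ are summable and that $|A|$ is bounded below. Lemma 2 therefore allows dominated convergence in (17).

For (a), hold $\Delta\tau$ fixed as $\tau\to0$. Then $\mathcal J$ approaches the linear solution $4f^2|F|^2\sin^2(\Delta\tau/2)/\Delta^2$, whose integral over $\Delta$ is $2\pi f^2|F|^2\tau$. Also $Q_2/j\to\sqrt2\,\langle W(-\beta p)\rangle$ as $j\to0$.

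Part (b) follows from the periodicity of $\mathcal J$. Positivity is proved in §5.4.

For (c), note that $\langle\cos\rho\psi\rangle\to1$ as $E\to-1$. By Lemma 2, we can choose $D$ so that $\sqrt j$ approaches $(16f/A_0)^{1/3}$ on an interval of energies. The single-wave supremum is $|16f/A_b|^{1/3}$, and $|A_b|/A_0=6(m+\sqrt2)^2-1$. ∎

## 5. Orbits of stars near the resonances

We now prove Theorems 2 and 3. Let $w$ be the distance of $E$ from the separatrix energy. We use a standard property of an analytic Hamiltonian with one degree of freedom and a nondegenerate saddle. On each family of orbits,

$$
T=a(w)\ln(1/w)+b(w),
$$

where $a$ and $b$ are analytic and depend smoothly on parameters. Here $a(0)=2+O(\eta)$ for libration and $a(0)=1+O(\eta)$ for circulation.

For the pendulum, $T_E>0$ in libration, including at the center, and $T_E<0$ in circulation. For bounded $E$ and small $\eta$ it follows that

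$$
c/w\le|T_E|\le C/w.\tag{20}
$$

Condition (15) says that

$$
\Theta\equiv\mu T+2\pi\rho k\in2\pi\mathbb Z.
$$

For fixed non-integer $\mu$, there is no sideband at the center. There is none at large $E$ either, because $T\to0$ and $\rho$ is irrational. By (20), each dyadic range of $w$ contains a bounded number of sidebands. The sidebands of the exact $E$ converge to those of the pendulum.

### 5.1 Stars in a sideband

Let $E_r$ be a sideband energy of the exact $E$, and let $\lambda$ be the angle variable, so that $\lambda'=\omega(E)+O(\gamma^2)$. Consider stars with $E^0=E_r+\gamma y$ and $|y|\le Y$.

At the sideband, $N\,d\omega/dE=\mu T_E/T$. Equation (6) therefore gives

$$
\mu+N\omega(E)=\gamma\,\frac{\mu T_E}T\left(y+M\mu|\zeta|^2\right)+O(\gamma^2).
$$

For $\xi=\zeta e^{-iN\lambda}$, equation (5) becomes

$$
\frac{d\xi}{d\tau}=-i\left[\frac{\mu T_E}Ty+\beta^2q(\psi)+A|\xi|^2\right]\xi-ife^{i(\rho\psi-N\lambda)}+o(1).
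$$

The explicit terms are smooth and periodic in $\lambda$, and $d\lambda/d\tau=[\omega+o(1)]/\gamma$. One integration by parts replaces them by their averages over $\lambda$. Gronwall's inequality then shows that $|\xi|^2\to\mathcal J(\tau;\Delta,A,fF)$ uniformly, where

$$
\Delta=\mu T_Ey/T+\beta^2\langle q\rangle .
$$

The area element is

$$
T\,dE=\gamma\,\frac{T^2}{|\mu T_E|}\,d\Delta.
$$

With §2.5, these stars give the corresponding term of (17), restricted to $|y|\le Y$.

The weights $T^2/|T_E|$ are $O(wT^2)$, so they are summable. We also check that $A\ne0$. In libration, $A>A_0$. In circulation,

$$
MA=\tfrac16-(MN)^2\,\omega\frac{d\omega}{dE},\qquad
\omega\frac{d\omega}{dE}=\frac{\langle|p|^{-3}\rangle_\psi}{\langle|p|^{-1}\rangle_\psi^3}\ge1,
$$

where these averages are over $\psi$ and the inequality is Jensen's. Since $MN\in\mathbb Z\pm\sqrt2$, we have $(MN)^2\ge(\sqrt2-1)^2>1/6$. Thus $|A|$ is bounded below.

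### 5.2 Stars between the sidebands and near the separatrix

The stars of §5.1 occupy an area of only $O(\gamma)$, so the remaining stars need a careful bound.

**Lemma 4.** *Fix a non-integer $\mu$, a small $w_*$ and a large $Y$. Exclude the stars whose $E^0$ lies within $Y\gamma$ of a sideband with $w\ge w_*$. The others satisfy*

$$
\limsup\frac1\gamma\int\sup_{\tau\le\tau_2}|\zeta|^2\,d\psi^0dp^0\le C\left(w_*^{1/3}+Y^{-1}\right).
$$

*Proof.* Along the orbit of $X$ through a given point, put $g(s)=e^{i[\rho\psi(s)+\mu s]}$. Then $g(s+T)=e^{i\Theta}g(s)$. It follows that

$$
G=\frac1{1-e^{-i\Theta}}\left[\int_{-T/2}^0g\,ds+e^{-i\Theta}\int_0^{T/2}g\,ds\right]\tag{21}
$$

solves the equation of Lemma 3. By (6), $|E-E^0|\le C_1\gamma$ for a constant $C_1\ge1$. We divide the stars into four groups.

**Large energies.** Here $|1-e^{-i\Theta}|\ge c$, and both $T$ and $\nabla T$ are $O(1/|p|)$. Hence $G$ and $\nabla G$ are $O(1/|p|)$, and

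$$
|\zeta|\le C(\gamma/|p|+\delta).
$$

Integrating the square up to $|p|=C\delta/\eta$ gives $O(\gamma^2)$.

**Bounded energies away from the sidebands.** Suppose that initially $w\ge2C_1\gamma$. Then $w$ changes by at most a factor of 2. Let $r$ be the smaller of $w/2$ and the distance in energy to the nearest sideband. By (20), $|1-e^{-i\Theta}|\ge cr/w$.

The Jacobian of $X$ has norm at most $1+O(\eta)$. For $|s|\le T/2$, the derivative of its flow is therefore at most $e^{(1+C\eta)T/2}\le C/w$. In the last step we used $w\ge c\eta$. Equation (21) now gives

$$
|G|\le CwT/r,\qquad|\nabla G|\le CwT/r^2.
$$

By Lemma 3, on any time interval on which $r\ge r_1$, the modulus $|\zeta|$ changes by at most

$$
CwT\left(\gamma/r_1+\gamma^2/r_1^2\right).\tag{22}
$$

A star that starts at a distance $y\gamma$ from the nearest sideband, with $y\ge2C_1$, therefore has

$$
|\zeta|^2\le C(wT)^2\left(y^{-2}+\gamma^2/w^2\right).
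$$

In one dyadic range of $w$, the stars with $y\ge y_1\ge 2C_1$ contribute at most

$$
C\left(\gamma w^2T^3/y_1+\gamma^2wT^3\right).
$$

Take $y_1=Y$ for $w\ge4w_*$ and $y_1=2C_1$ otherwise. The sum over all ranges is at most $C\gamma(Y^{-1}+w_*)+O(\gamma^2)$.

**Sidebands close to the separatrix.** These stars have $2C_1\gamma\le w<4w_*$ and $y<2C_1$. Let $j_1$ be the largest value that $|\zeta|^2$ reaches. We claim that

$$
j_1\le C(wT)^{2/5}.\tag{23}
$$

This is immediate if $j_1\le\gamma^{1/2}$, so suppose otherwise. Only a bounded number of sidebands lie nearby. Hence $[j_1/2,j_1]$ contains an interval of length $cj_1$ on which $E^0+\gamma M\mu j$ stays at least $c\gamma j_1$ from all of them. The error in (6) is much smaller than this distance.

The quantity $|\zeta|^2$ starts at $O(\delta^2)$, so it must cross this interval. During the crossing, $|\zeta|$ changes by at least $c\sqrt{j_1}$. Equation (22) gives $\sqrt{j_1}\le CwT/j_1^2$, which is (23).

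In each dyadic range these stars occupy an area $O(\gamma T)$. Their total contribution is at most

$$
C\gamma\sum_{w<4w_*}T(wT)^{2/5}\le C\gamma w_*^{1/3}.
$$

**The separatrix layer.** The remaining stars start with $w<2C_1\gamma$, and they may cross the separatrix. Put $\ell=\frac12\ln(1/\gamma)$. These stars occupy an area $O(\gamma\ell)$.

Over an interval of length $\ell$ in $s$, Gronwall's inequality keeps the star within $O(\gamma^{3/2})$ of an orbit of $X$. That orbit has $w=O(\gamma)$, so its period exceeds $\ell$ or is infinite. Hence $\int|\psi'|\,ds\le C$ on each such interval. Over the whole run, $\int|\psi'|\,ds\le C/(\gamma\ell)$.

By (5), the modulus of $\zeta+\gamma fe^{i\rho\psi}/\mu$ changes at a rate of at most $C(\gamma|\psi'|+\gamma^2)$. It follows that $|\zeta|\le C/\ell$. The layer therefore contributes $O(\gamma/\ell)=o(\gamma)$. ∎

These estimates also verify the hypothesis of (11). We take the limit (2) first, and then let $Y\to\infty$ and $w_*\to0$. Together with §5.1, this proves (17) and the last statement of Theorem 2.

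### 5.3 Stars locked at corotation

Now let $\mu=\gamma D$. By (6), $E$ changes by only $O(\gamma^2)$. For a librating star, (5) reads

$$
\frac{d\zeta}{d\tau}=-i\left[D+\beta^2q(\psi)+A_0|\zeta|^2\right]\zeta-ife^{i\rho\psi}+o(1).
$$

We average over the libration as in §5.1. Odd functions of $\psi$ average to zero, so $|\zeta|^2$ converges to (18). Thus all librating orbits resonate at once.

For circulating stars, $\Theta\to\pm2\pi\rho\notin2\pi\mathbb Z$. Equation (21) and Lemma 3 then give $\zeta\to0$. The large-energy estimate of §5.2 holds unchanged.

Since $\zeta$ is bounded and the separatrix has zero area, dominated convergence gives

$$
\delta^{-2}\int\overline{Wu^2}\,d\psi^0dp^0\to\int_{-1}^1\overline{Q_2(E,j)}\;T\,dE.
$$

In (11), the librating stars now contribute $\overline{Q_0(E,j)}$ in place of $Q_0(E,0)$. This produces the denominator of (19). It is positive, because circulating orbits pass through every $p\ne0$. The prefactor is $\delta^2\eta/\delta=\epsilon_a^{1/2}\epsilon_b^{1/3}$, which proves (19).

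### 5.4 The heating does not vanish

Suppose that the annulus meets the corotation zone. On every librating orbit near the separatrix, $W(-\beta p)>0$ somewhere. Taking $\cos\chi$ near zero in (10) shows that $Q_2>0$ on such orbits whenever $j>0$. It remains to show that the forcing is nonzero on enough of them.

In Theorem 3, $\langle\cos\rho\psi\rangle$ is analytic in $E$ and tends to 1 as $E\to-1$. Its zeros are therefore isolated, and $S_0>0$.

For Theorem 2, consider the librating sidebands as $|N|\to\infty$. Define the real Melnikov–Arnold integral

$$
I_\rho(\mu)=\rho\int_{-\pi}^\pi e^{i[\rho\psi+\mu s(\psi)]}\,d\psi,\qquad s(\psi)=\ln\tan\frac{\psi+\pi}4 .
$$

In (16), choose $s=0$ where $\psi=0$ and $p>0$. Integrate by parts and use $\psi(s+T/2)=-\psi(s)$. This gives

$$
-\mu TF=I_\rho(\mu)-(-1)^NI_\rho(-\mu)+o(1).\tag{24}
$$

It suffices to show that $I_\rho(\mu)$ and $I_\rho(-\mu)$ cannot both vanish.

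The derivative of $\cos(\psi/2)\,e^{i[\rho\psi+\mu s(\psi)]}$ integrates to zero. Since $ds/d\psi=1/[2\cos(\psi/2)]$, this gives

$$
I_{\rho+1/2}(\mu)+I_{\rho-1/2}(\mu)=-\frac\mu\rho\,I_\rho(\mu).
$$

Consequently the combination

$$
\mathcal C(\rho)=I_\rho(\mu)I_{\rho+1/2}(-\mu)+I_{\rho+1/2}(\mu)I_\rho(-\mu)
$$

satisfies $\mathcal C(\rho)=-\mathcal C(\rho-\frac12)$. In particular it has period 1.

Near $\psi=\pi$ we have $e^{i\mu s}\simeq[4/(\pi-\psi)]^{i\mu}$. As $\rho\to+\infty$, the endpoint expansion of a Fourier integral (Erdélyi 1956) gives

$$
I_\rho(\pm\mu)=2e^{\mp\pi\mu/2}\,|\Gamma(1+i\mu)|\,\sin(\pi\rho\pm\varphi)+o(1),
$$

where $\varphi=\mu\ln4\rho+\arg\Gamma(1-i\mu)$. Letting $\rho$ increase in integer steps, we obtain the exact identity

$$
\mathcal C(\rho)=4\,|\Gamma(1+i\mu)|^2\sin2\pi\rho .
$$

This is nonzero because $\rho$ is irrational. By (24), $F\ne0$ for all large $|N|$ of at least one parity. Hence $\overline S>0$, and the limits in Corollary 2(a,b) are positive. This completes the proofs. ∎

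## 6. Summary and Discussion

We have derived the radial dispersion produced by two weak steady spirals whose corotation and Lindblad resonances lie close together. For $\epsilon_b\propto\epsilon_a^{3/2}$, the dispersions in the corotation zone are as follows.

| Waves present | $\sigma_R$ |
|---|---|
| Primary alone | $O(\epsilon_a)$ |
| Secondary alone, annulus out of reach | $O(\epsilon_a)$ |
| Secondary alone, at its Lindblad resonance | $\propto\epsilon_a^{3/4}$ |
| Both, offset resonances | $\propto\epsilon_a^{3/4}$ |
| Both, coincident resonances | $\propto\epsilon_a^{1/2}$ |

Two mechanisms produce the excess. When the resonances are offset, the pendulum motion modulates the phase of the secondary's force. This splits the Lindblad resonance into sidebands that extend across the corotation zone.

When the resonances coincide, trapping weakens the detuning that normally ends the heating. A free star that gains radial action $J$ changes its angular momentum by $mJ$ and soon leaves the resonance. A trapped star has its mean angular speed held fixed by the primary, and its radial frequency shifts by only $J/6$.

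The results agree with the trends reported by MQ. Their saturation time fell as $\epsilon_b$ rose, and ours scales as $\epsilon_b^{-2/3}$. Their largest excess occurred with their weakest secondary, on either side of its OLR, as Corollary 1(b) would suggest.

Their runs are not a quantitative test, however. At their OLR, the nonlinear frequency $\gamma(|A_b|f^2)^{1/3}$ is about 0.5–1 times the libration frequency, whereas our limit requires it to be small. Neighboring sidebands can then overlap, and chaos may well contribute at those amplitudes. Our theorems show that an arbitrarily large excess does not require it.

The results concern initially cold test particles and times of order $\epsilon_b^{-2/3}$. In Corollary 2 the weak-wave limit is taken first, so slower diffusion at later times is not excluded. Our dispersion is pooled over azimuth and time, so it includes coherent oscillations as well as random motion. Extensions to warm or self-gravitating disks remain open.
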